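\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Uniform Convergence of the Kernel Density Estimator\\ Free of the Ambient Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the ambient dimension enters the uniform error of a kernel density estimator (KDE). For the Gaussian, Laplace and biweight kernels, among many others, it does not enter at all. For every distribution on $\R^d$, or on a separable Hilbert space, the square root of the unnormalized KDE is within $C\sqrt{\log n/n}$ of the square root of its expectation, at all points and all bandwidths at once, with a universal constant $C$. No estimator has a better worst-case rate, even on the real line. For an arbitrary non-increasing radial kernel we identify the cost of the dimension $d\le n$ in this metric, and show that it is minimax up to a factor $\sqrt{\log n}$. It is $d^{1/4}$ for the Epanechnikov kernel and $d^{1/2}$ for the uniform kernel. The bounds adapt to the volume dimension at each point, extend to derivatives of every order in operator norm, and give distribution-free confidence sets for level sets and persistence diagrams. For the Gaussian kernel at a fixed bandwidth we also find the sharp dimension-free bound in terms of the maximal second moment $\sigma^2$ of the kernel. Its leading term is $\sigma\sqrt{\log(1/\sigma)\log\log(1/\sigma)/n}$, and the iterated logarithm cannot be removed.
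\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be an independent sample from a distribution $P$ on $\R^d$. The kernel density estimator with kernel $K$ and bandwidth $h>0$, and its expectation, are
\[
\hat p_h(x)=\frac1{nh^d}\sum_{i=1}^nK\Big(\frac{x-X_i}{h}\Big),\qquad p_h(x)=\E[\hat p_h(x)].
\]
The function $p_h$ exists whether or not $P$ has a density. Its modes, level sets, cluster tree and persistence diagram are standard targets of geometric inference \citep{Fasy14}, and guarantees for them rest on a uniform bound for $\hat p_h-p_h$. These methods are meant for data with many coordinates and few degrees of freedom. One therefore wants a bound that depends on the intrinsic dimension of $P$ and not on $d$.

The classical bounds assume a bounded Lebesgue density \citep{GG02,EM05}. \citet{KSRW19} removed this assumption. Their work shows that if balls of radius $r$ have probability at most a constant times $r^\nu$, then with high probability
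\begin{equation}\label{eq:ksrw}
\sup_{x,\;h\ge l}|\hat p_h(x)-p_h(x)|\le C_{d,K,P}\sqrt{\frac{\log(1/l)}{n\,l^{2d-\nu}}},
\end{equation}
provided $l$ is not too small. They call the supremum of the admissible exponents $\nu$ the volume dimension. The factor $l^{-d}$ in \eqref{eq:ksrw} is only a normalization, shared by $\hat p_h$ and $p_h$. The constant, however, contains the Vapnik--Chervonenkis (VC) exponent of the kernel class, which grows linearly in $d$. Such a bound needs of order $d$ observations in a window of radius $h$ before it says anything, however small $\nu$ is, and it is vacuous when $d\ge n$.

The aim of this paper is to decide whether this dependence on $d$ is real. Scale the kernel so that $K(0)=1$, and write $\hat f_h=h^d\hat p_h$ and $f_h=h^dp_h$. We prove that for every non-increasing radial kernel and every $P$, with probability at least $1-\delta$,
\begin{equation}\label{eq:intro}
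\sup_{x,\;h>0}\Big|\sqrt{\hat f_h(x)}-\sqrt{f_h(x)}\Big|\le C\,\Lambda_{d\wedge n}\sqrt{\frac{\log(n/\delta)}{n}} .
\end{equation}
Here $C$ is universal and $\Lambda_m$ is an explicit quantity that depends only on the kernel. For the Gaussian kernel $\Lambda_m=1$ for all $m$, and \eqref{eq:intro} holds even for $d=\infty$. The square root makes the bound local: it says that the error at $(x,h)$ is of order $\sqrt{f_h(x)\log n/n}+\log n/n$. Thus of order $\log n$ observations in a window suffice, in any ambient dimension.

Our contributions are as follows.
\begin{enumerate}
\item We prove \eqref{eq:intro} with no assumption on $P$ and no restriction on $h$ (Theorem~\ref{thm:main}). It gives the volume-dimension rate point by point, and confidence sets that require no knowledge of that dimension.
\item We show that no estimator can avoid the factor $\Lambda_{d\wedge n}$ (Theorem~\ref{thm:lower}). This factor is bounded exactly when $\sqrt K$ is Lipschitz in the logarithm of the radius, and in that case \eqref{eq:intro} is the minimax rate in every dimension.
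\item For the Gaussian kernel at a fixed bandwidth we prove bounds that contain neither $d$ nor $\log n$ (Theorem~\ref{thm:gauss}). In the variance form of the classical bound, the VC exponent can be replaced by an iterated logarithm, and by nothing of smaller order (Proposition~\ref{prop:loglog}).
\item We prove dimension-free bounds for all derivatives, including the gradient of $\log\hat p_h$ for the Gaussian kernel (Section~\ref{sec:deriv}).
\end{enumerate}

Earlier results fall into three groups. Relative deviation inequalities for VC classes \citep{Vapnik98,LLS01} are local. They were applied to KDEs by \citet{Jiang17}, and recently by \citet{Portier26}, whose bound holds at all points of the real line and all bandwidths. In $\R^d$ this route costs a factor $\sqrt d$. Results on manifolds \citep{Bala13,WuWu22,BP26} use the regularity of the support, and their constants depend on its geometry. Finally, there are dimension-free bounds at a fixed bandwidth: the rate $n^{-1/2}$ for $\|\hat f_h-f_h\|_\infty$ with positive definite kernels \citep{LP15}, and the covering bounds of \citet{PP23} for other Lipschitz kernels. These are not local. They give relative accuracy only when $f_h\gg n^{-1/2}$, whereas \eqref{eq:intro} gives it when $f_h\gg\log n/n$. We know of no earlier bound for general $P$ that is both local and free of $d$.

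Several ideas in the proofs have precedents. The link between square-root Lipschitz functions and local rates comes from \citet{SST10}, whose bound for smooth losses carries a factor $\log^3n$, and from \citet{ZDKS23}, who treat Gaussian data. Covering a linear class with a perceptron is due to \citet{Zhang02}. The saving of logarithms across scales in Lemma~\ref{lem:chart} is an elementary form of the one behind the inequality of \citet{Rud99} and the ellipsoid theorem in \citet{Tal14}. Centering at the nearest data point is borrowed from terminal embeddings \citep{NN19}, which \citet{PP23} also use. The pointwise estimate in Lemma~\ref{lem:fock} is the standard one in Fock space \citep{Carlen91}.

\section{Notation}

We work in a real separable Hilbert space $\HH$ of dimension $d\in\{1,2,\dots,\infty\}$, and $\B(x,r)$ is the open ball of radius $r$ about $x$. The sample $X_1,\dots,X_n$, $n\ge2$, is drawn independently from an arbitrary Borel distribution $P$ on $\HH$, and $P_n$ is the empirical measure. We set
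\[
\hat f_h(x)=\frac1n\sum_{i=1}^nK\Big(\frac{x-X_i}{h}\Big),\qquad f_h(x)=\E[\hat f_h(x)].
\]
For $d<\infty$ we put $\hat p_h=h^{-d}\hat f_h$ and $p_h=h^{-d}f_h$. Normalizing $K$ to have integral one would multiply both by the same constant. Throughout, $\delta\in(0,1)$ and
\[
\ell=\log(n/\delta).
\]
The letters $C,c$ denote positive universal constants that may change from line to line, and $C_s$ depends only on $s$. We write $a\wedge b$ and $a\vee b$ for the minimum and maximum.

\section{The Dimension Cost of a Kernel}\label{sec:cost}

\begin{assumption}\label{ass:K}
$K(z)=\psi(\|z\|)^2$, where $\psi:[0,\infty)\to[0,1]$ is non-increasing and right-continuous, $\psi(0)=1$, and $\psi(r)\to0$ as $r\to\infty$.
\end{assumption}

In $\R^m$ one can move the query point so as to change its distances to the $m$ coordinate vectors, in any prescribed directions, by relative amounts of order $m^{-1/2}$. The next quantity measures the response of the kernel to such a change.

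\begin{definition}[Dimension cost]
For $t>0$ and integers $m\ge1$, let
\[
\omega(t)=\sup_{r>0}\{\psi(r)-\psi(re^t)\},\qquad \Lambda_m=1\vee\sqrt m\,\omega(1/\sqrt m).
\]
\end{definition}

Clearly $1\le\Lambda_m\le\sqrt m$.

\begin{proposition}\label{prop:cost}
Let $\Lambda\ge1$. Under Assumption~\ref{ass:K}, $\sup_m\Lambda_m\le\Lambda$ if and only if $u\mapsto\psi(e^u)$ is $\Lambda$-Lipschitz on $\R$. With $r=\|z\|$, the usual kernels have the following costs.
\begin{center}
\begin{tabular}{lll}
Kernel & $K(z)$ & $\Lambda_m$\\ \hline
Gaussian, Laplace & $e^{-r^2/2}$, $e^{-r}$ & $1$\\
Cauchy type & $(1+r^2)^{-b}$, $b>0$ & $1$\\
Biweight, triweight, \dots & $(1-r^2)_+^b$, $b\ge2$ & at most $2$\\
Epanechnikov $(b=1)$, \dots & $(1-r^2)_+^b$, $0<b<2$ & of order $m^{(2-b)/4}$\\
Uniform & $I(r<1)$ & $\sqrt m$
\end{tabular}
\end{center}
\end{proposition}

\section{Uniform convergence of the Kernel Density Estimator}\label{sec:kde}

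\subsection{Uniformity over all bandwidths}

\begin{theorem}\label{thm:main}
Let $K$ satisfy Assumption~\ref{ass:K} and let $P$ be any distribution on $\HH$. With probability at least $1-\delta$,
\[
\sup_{x\in\HH,\;h>0}\Big|\sqrt{\hat f_h(x)}-\sqrt{f_h(x)}\Big|\le\eta:=C\,\Lambda_{d\wedge n}\sqrt{\frac{\ell}{n}}.
\]
\end{theorem}

The proof has two main steps. First, on the set of points $x$ that share a nearest sample point and their distance to it, each $\log\|x-X_i\|$ is a Lipschitz function of one linear functional of a unit vector. This holds at all scales simultaneously. Second, the unit vector can be approximated, at all levels of accuracy, by short sums of data directions with a single budget for the total length. The dimension appears only in the error made by smoothing a rough kernel.

The radius $\eta$ does not depend on $P$. Hence $\sqrt{\hat f_h}\pm\eta$ is a confidence band for every distribution, and it remains valid when $h$ is chosen from the data or varies with $x$.

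\begin{corollary}\label{cor:local}
On the event of Theorem~\ref{thm:main}, for all $x\in\HH$, $h>0$ and $t\in\R$,
\begin{gather}
|\hat f_h(x)-f_h(x)|\le2\eta\sqrt{f_h(x)\wedge\hat f_h(x)}+\eta^2,\label{eq:local}\\
\Big\{\sqrt{\hat f_h}\ge t+\eta\Big\}\subset\Big\{\sqrt{f_h}\ge t\Big\}\subset\Big\{\sqrt{\hat f_h}\ge t-\eta\Big\}.\label{eq:level}
\end{gather}
In particular, for $\epsilon\in(0,1]$, $|\hat f_h(x)/f_h(x)-1|\le\epsilon$ whenever $f_h(x)\ge9\eta^2/\epsilon^2$.
\end{corollary}

By \eqref{eq:level} the superlevel filtrations of $\sqrt{\hat f_h}$ and $\sqrt{f_h}$ are $\eta$-interleaved for every $h$. When they are q-tame, their persistence diagrams are therefore within bottleneck distance $\eta$ \citep{CSGO16}.

\begin{corollary}[Local volume dimension]\label{cor:vol}
Let $d<\infty$ and $\Lambda=\Lambda_{d\wedge n}$. Put $\kappa_\nu=\nu\int_0^\infty r^{\nu-1}\psi(r)^2dr$ for $\nu>0$, and $\kappa_0=1$. On the event of Theorem~\ref{thm:main}, for every $x$ and every $M,\nu\ge0$ such that $P(\B(x,r))\le Mr^\nu$ for all $r>0$,
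\[
|\hat p_h(x)-p_h(x)|\le C\left(\Lambda\sqrt{\frac{M\kappa_\nu\,\ell}{nh^{2d-\nu}}}+\frac{\Lambda^2\ell}{nh^d}\right)\qquad\text{for all }h>0.
\]
\end{corollary}

Any $\nu$ below the volume dimension is admissible with one $M$ for all $x$. This gives the rate \eqref{eq:ksrw} with no dependence on $d$ in the constant when $\Lambda_m$ is bounded. The exponent may also vary with $x$: for a mixture of manifolds, each component gets its own rate away from the others. The logarithm is $\log n$ rather than $\log(1/h)$. The two are comparable for polynomially small bandwidths, and Section~\ref{sec:fixed} removes the difference for the Gaussian kernel.

\begin{remark}\label{rem:epa}
A rough kernel can trade its dimension cost for a larger window. Let $K$ satisfy Assumption~\ref{ass:K}, with $\psi^2$ being $A$-Lipschitz and zero on $[1,\infty)$, as for the Epanechnikov kernel. Put $K_0(z)=(1-\|z\|^2/4)_+^2$ and $K_1=(K+K_0)/2$. Both have cost at most $C(1+A)$ by Proposition~\ref{prop:cost}, and $K=2K_1-K_0$. So by \eqref{eq:local}, with probability at least $1-\delta$, for all $x$ and $h$,
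\[
|\hat f_h(x)-f_h(x)|\le C(1+A)^2\Big(\sqrt{P(\B(x,2h))\,\ell/n}+\ell/n\Big).
\]
\end{remark}

\subsection{Fixed bandwidth}\label{sec:fixed}

Let $K(z)=e^{-\|z\|^2/2}$ and fix $h$. The second moment of $K((x-X)/h)$ is $f_{h/\sqrt2}(x)$, which can be far smaller than $f_h(x)$ when the intrinsic dimension is large. If it is at most $\sigma^2$ for all $x$, VC theory gives the leading term $\sigma\sqrt{d\log(e/\sigma)/n}$ \citep{GG02}. Define
\[
L(\sigma)=\log(e/\sigma)\,\log\log(e^e/\sigma),\qquad 0<\sigma\le1.
\]

\begin{theorem}\label{thm:gauss}
Let $K$ be the Gaussian kernel, let $P$ be any distribution on $\HH$, and let $\mu,\sigma\in(0,1]$ satisfy $\|f_h\|_\infty\le\mu$ and $\|f_{h/\sqrt2}\|_\infty\le\sigma^2$. Then
\begin{align}
\E\|\hat f_h-f_h\|_\infty&\le C\left(\sqrt{\frac{\mu\log(e/\mu)}{n}}+\frac{\log(e/\mu)}n\right),\label{eq:mu}\\
\E\|\hat f_h-f_h\|_\infty&\le C\left(\sigma\sqrt{\frac{L(\sigma)}{n}}+\frac{L(\sigma)}n\right).\label{eq:sigma}
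\end{align}
Each bound also holds for $\|\hat f_h-f_h\|_\infty$ itself with probability at least $1-\delta$, after adding $\log(1/\delta)$ to $\log(e/\mu)$ or to $L(\sigma)$.
\end{theorem}

For $d<\infty$ and $h>l$, the function $\hat p_h-p_h$ is the convolution of $\hat p_l-p_l$ with a Gaussian density. So $\sup_{h\ge l}\|\hat p_h-p_h\|_\infty$ is attained at $h=l$. Taking $\mu=1\wedge M\kappa_\nu l^\nu$ in \eqref{eq:mu} recovers \eqref{eq:ksrw} for the Gaussian kernel, with its original logarithm and a constant that depends only on $M$ and $\nu$.

\section{Lower bounds for the convergence of the Kernel Density Estimator}\label{sec:lower}

Consider the easier problem of estimating $f_h$ at one given bandwidth, with minimax risk
\[
R_{n,d}(K)=\inf_{\tilde f}\sup_P\E\sup_{x\in\HH}\Big|\sqrt{\tilde f(x)}-\sqrt{f_h(x)}\Big|.
\]
The infimum is over all non-negative estimators. By scaling, the risk does not depend on $h$.

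\begin{theorem}\label{thm:lower}
For every kernel satisfying Assumption~\ref{ass:K}, every $n\ge2$ and every $d\le\infty$,
\[
c\,\frac{\Lambda_{d\wedge n}\vee\sqrt{\log n}}{\sqrt n}\le R_{n,d}(K)\le C\,\Lambda_{d\wedge n}\sqrt{\frac{\log n}{n}}.
\]
\end{theorem}

For the kernels in the first three rows of Proposition~\ref{prop:cost}, the minimax risk is thus of order $\sqrt{\log n/n}$ in every dimension from $1$ to $\infty$. For the Epanechnikov kernel it is $(d\wedge n)^{1/4}/\sqrt n$, and for the uniform kernel it is $\sqrt{(d\wedge n)/n}$, in both cases up to a factor $\sqrt{\log n}$. We do not determine the exact logarithmic factor for kernels of unbounded cost.

The next result shows that \eqref{eq:sigma} is sharp, along a sequence of values of $\sigma$ tending to zero.

\begin{proposition}\label{prop:loglog}
Let $K$ be the Gaussian kernel, $h=1$ and $d\ge16$. Let $P$ be uniform on $\B(0,3\sqrt d)\subset\R^d$ and $\sigma^2=\|f_{1/\sqrt2}\|_\infty$. Then $cd\le\log(1/\sigma)\le Cd$ and
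\[
\liminf_{n\to\infty}\sqrt n\;\E\|\hat f_1-f_1\|_\infty\ge c\,\sigma\sqrt{L(\sigma)}.
\]
\end{proposition}

\section{Uniform convergence of the Derivatives of the Kernel Density Estimator}\label{sec:deriv}

For an integer $s\ge0$ let $\|D^sf(x)\|=\sup_{\|v\|=1}|\partial_v^sf(x)|$, where $\partial_v$ is the derivative in direction $v$. This is the norm of the gradient for $s=1$ and the operator norm of the Hessian for $s=2$. In this section the kernel may take negative values, so smooth radial kernels of higher order are included.

\begin{assumption}\label{ass:D}
$K(z)=\phi(\|z\|^2)$ with $\phi\in C^{s+3}([0,\infty))$, and for some $A,a>0$ we have $|\phi^{(j)}(u)|\le A(1+u)^{-j-a}$ for all $u\ge0$ and $0\le j\le s+3$.
\end{assumption}

Under this assumption the weight
\[
W_s(u)=\sum_{s/2\le j\le s}|\phi^{(j+3)}(u)|\,u^{2+j-s/2}
\]
is integrable on $(0,\infty)$.

\begin{theorem}\label{thm:deriv}
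Fix $s\ge0$ and any distribution $P$ on $\HH$. With probability at least $1-\delta$, simultaneously for all kernels satisfying Assumption~\ref{ass:D}, all $x\in\HH$ and all $h>0$,
\[
h^s\|D^s\hat f_h(x)-D^sf_h(x)\|\le C_s\int_0^\infty W_s(u)\left(\sqrt{\frac{P(\B(x,h\sqrt u))\,\ell}{n}}+\frac\ell n\right)du.
\]
\end{theorem}

If $d<\infty$, $P(\B(x,r))\le Mr^\nu$ and $\int W_s(u)u^{\nu/4}du<\infty$, the leading term for $D^s\hat p_h$ is $\sqrt{\ell/(nh^{2d+2s-\nu})}$, with a constant free of $d$. For the Gaussian kernel the bound takes a simpler form.

\begin{corollary}\label{cor:score}
Let $K$ be the Gaussian kernel. With probability at least $1-\delta$, for all $x\in\HH$ and $h>0$,
\[
h^s\|D^s\hat f_h(x)-D^sf_h(x)\|\le C_s\Big(\sqrt{f_h(x)\,\ell/n}+\ell/n\Big).
\]
Also, with probability at least $1-\delta$, for all $(x,h)$ with $f_h(x)\ge C\ell/n$,
\[
h\,\|\nabla\log\hat f_h(x)-\nabla\log f_h(x)\|\le C\sqrt{\frac{\ell\,\log(e/f_h(x))}{nf_h(x)}}.
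\]
\end{corollary}

The vector $h^2\nabla\log\hat f_h(x)$ is the mean shift step. The corollary controls it at every starting point where the estimate is informative, in any ambient dimension.

\clearpage
\appendix
\section*{\centerline{SUPPLEMENTARY MATERIAL}}

\section{Background}

Below, $\eps_1,\dots,\eps_n$ are independent uniform signs, and $\|a\|$ is the Euclidean norm of $a\in\R^n$. We use the following standard facts. For (F1)--(F3) see \citet{BLM13}.

\begin{enumerate}
\item[(F1)] If changing the sign $\eps_i$ changes $Z=Z(\eps)$ by at most $2b_i$, then $Z\le\E Z+\|b\|\sqrt{2t}$ with probability at least $1-e^{-t}$. For complex $a_i$ and integers $q\ge1$, $\E|\sum\eps_ia_i|^{2q}\le(2q\sum|a_i|^2)^q$.
\item[(F2)] If $V,V'$ are separable centered Gaussian processes with $\E(V_w-V_{w'})^2\le\E(V'_w-V'_{w'})^2$ for all $w,w'$, then $\E\sup V\le\E\sup V'$ (Sudakov--Fernique). If $V_1,\dots,V_N$ are centered and jointly Gaussian with $\E(V_i-V_j)^2\ge a^2$ for $i\ne j$, then $\E\max V_i\ge ca\sqrt{\log N}$ (Sudakov).
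\item[(F3)] Let $Z=\sup_g|(P_n-P)g|$ over a countable class of $[0,1]$-valued functions with $Pg^2\le\sigma^2$. Then $\E Z\le2\,\E\sup_g|n^{-1}\sum\eps_ig(X_i)|$. Also $Z\le C(\E Z+\sigma\sqrt{t/n}+t/n)$ with probability at least $1-e^{-t}$ \citep{Bou02}.
\item[(F4)] A list of $N$ affine inequalities in $\R^p$, strict or not, has at most $(N+1)^p$ patterns of truth values \citep[Chapter 6]{Mat02}.
\item[(F5)] Let $(Q_s)_{s\in\{\pm1\}^m}$ be distributions whose total variation distance is at most $1/2$ whenever the indices differ in one coordinate. Then every estimator $\hat s$ satisfies $\max_s\E_sH(\hat s,s)\ge m/4$, where $H$ is the Hamming distance (Assouad; \citealp[Chapter 2]{Tsy09}).
\end{enumerate}

Each function class below has a countable subclass whose pointwise sequential limits contain it, so all suprema are measurable. For continuous kernels this is clear. Under Assumption~\ref{ass:K}, take rational $h_j$ increasing strictly to $h$, and $x_j$ in a countable dense set with $\|x_j-x\|=o(h-h_j)$. Then $\|x_j-y\|/h_j$ tends to $\|x-y\|/h$, eventually from above, and right-continuity applies.

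\section{Proof for Section~\ref{sec:cost}}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
The Lipschitz condition says that $\omega(t)\le\Lambda t$ for all $t$, which implies $\Lambda_m\le\Lambda$. Conversely, $\omega$ is non-decreasing and subadditive. So $\Lambda_m\le\Lambda$ gives $\omega(t)\le\lceil t\sqrt m\rceil\Lambda/\sqrt m$, and we let $m\to\infty$.

For the first three rows the Lipschitz constant is $\sup_rr|\psi'(r)|$. It equals $2/e$ for the Gaussian kernel and $1/e$ for the Laplace kernel. In the second row it is $2(1+2/b)^{-b/2-1}\le1$, and in the third it is $2(1-2/b)^{b/2-1}\le2$. In the fourth row, subadditivity of $u\mapsto u^{b/2}$ gives $\omega(t)=(1-e^{-2t})^{b/2}$, attained at $r=e^{-t}$. For the uniform kernel $\omega\equiv1$.
\end{proof}

\section{Uniform convergence on a function class}

\begin{definition}
Let $\Lambda\ge1$. A set $T\subset[0,1]^n$ is \emph{$\Lambda$-tame} if for every $t\ge0$, with probability at least $1-e^{-t}$,
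\[
\Big|\sum_{i=1}^n\eps_ia_i^2\Big|\le\Lambda\|a\|\sqrt{\log n+t}\qquad\text{for all }a\in T.
\]
A \emph{$\Lambda$-chart} is a set $\{a(w):\|w\|\le1\}\subset[0,1]^n$, where $w$ lies in some Hilbert space and
\[
a_i(w)=\varphi_i(\ip w{\theta_{i1}},\ip w{\theta_{i2}}),\qquad\|\theta_{ij}\|\le1,
\]
for functions $\varphi_i:\R^2\to[0,1]$ that are $\Lambda$-Lipschitz in the maximum norm.
\end{definition}

\begin{lemma}\label{lem:chart}
Every $\Lambda$-chart is $C\Lambda$-tame. More generally, $T\subset[0,1]^n$ is $C\Lambda$-tame if each of its points is within Euclidean distance $\Lambda$ of a fixed union of at most $n^{20}$ $\Lambda$-charts.
\end{lemma}

\begin{proof}
We first treat one chart. Its formula defines $a(u)$ for every $u$, not only for $\|u\|\le1$.

\emph{Step 1: levels.} Let $J=\lceil\log_4n\rceil$. For $0\le k<J$ put
\[
b_{ik}(w)=\big(a_i(w)^2\wedge4^{-k}-4^{-k-1}\big)_+ .
\]
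Then $a_i^2=\sum_kb_{ik}+a_i^2\wedge4^{-J}$, and the last terms have sum at most $\|a\|^2\wedge1\le\|a\|$. The function $b_{ik}$ takes values in $[0,4^{-k}]$ and vanishes unless $a_i>2^{-k-1}$. It is $2^{1-k}\Lambda$-Lipschitz in the two inner products.

\emph{Step 2: a good event.} Let $\gamma_k=2^{-k-3}/\Lambda$. There are at most $D=4nJ$ vectors of the form $\pm\gamma_k\theta_{ij}$. Let $U_M$ be the set of sums of $M$ of them, with repetitions allowed, so that $|U_M|\le D^M$. For a vector $u$ define
\[
I(k,u)=\{i:a_i(u)>3\cdot2^{-k-3}\},\qquad Z(k,u)=\sup_{\|w\|\le1}\Big|\sum_{i\in I(k,u)}\eps_ib_{ik}(w)\Big|.
\]
Write $I=I(k,u)$, and let $g_i,g_{ij}$ be independent standard normal variables. The increments of $V_w=\sum_{i\in I}g_i(b_{ik}(w)-b_{ik}(0))$ are dominated in $L_2$ by those of $2^{1-k}\Lambda\ip w{\sum_{i\in I}\sum_jg_{ij}\theta_{ij}}$. So (F2) gives $\E\sup V\le2^{1-k}\Lambda\sqrt{2|I|}$. Since $V_0=0$ and $V$ is symmetric, $\E\sup|V|\le2\,\E\sup V$. By Jensen's inequality, replacing the $g_i$ by signs costs at most a factor $\sqrt{\pi/2}$. The sum at $w=0$ has expected absolute value at most $4^{-k}\sqrt{|I|}$. Hence $\E Z(k,u)\le C\Lambda2^{-k}\sqrt{|I|}$.

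Let $s_M=t+(M+1)\log(2D)$. By (F1), outside an event of probability at most $\sum_{k<J}\sum_{M\ge0}D^Me^{-s_M}\le e^{-t}$,
\begin{equation}\label{eq:good}
Z(k,u)\le C\,2^{-k}\sqrt{|I(k,u)|}\,\big(\Lambda+2^{-k}\sqrt{s_M}\big)\qquad\text{for all }k<J,\ M\ge0,\ u\in U_M.
\end{equation}

\emph{Step 3: approximation with a single budget.} Fix $w$ with $\|w\|\le1$. Start from $u=0$ and run stages $k=0,\dots,J-1$. In stage $k$, as long as $|\ip{w-u}{\theta_{ij}}|>\gamma_k$ for some $(i,j)$, add $\pm\gamma_k\theta_{ij}$ to $u$, using the sign of that inner product. Each such step lowers $\|w-u\|^2$ by at least $\gamma_k^2$. So if stage $k$ has $m_k$ steps, then $\sum_km_k\gamma_k^2\le1$.

Let $u_k$ be the vector at the end of stage $k$, and let $M_k=m_0+\dots+m_k$. Then $u_k\in U_{M_k}$ and
\begin{equation}\label{eq:budget}
\sum_k4^{-k}M_k\le\frac43\sum_k4^{-k}m_k\le C\Lambda^2 .
\end{equation}
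Moreover $|a_i(w)-a_i(u_k)|\le\Lambda\gamma_k=2^{-k-3}$ for all $i$. Put $I_k=I(k,u_k)$. It follows that $b_{ik}(w)=0$ for $i\notin I_k$, and that $a_i(w)>2^{-k-2}$ for $i\in I_k$. The second fact gives
\begin{equation}\label{eq:mass}
\sum_k4^{-k}|I_k|\le\sum_i\ \sum_{k:\,2^{-k}<4a_i(w)}4^{-k}\le C\|a(w)\|^2 .
\end{equation}

\emph{Step 4: summation.} On the event \eqref{eq:good}, the Cauchy--Schwarz inequality gives
\begin{align*}
\Big|\sum_i\eps_ia_i(w)^2\Big|&\le\|a(w)\|+\sum_kZ(k,u_k)\\
&\le\|a(w)\|+C\Big(\sum_k4^{-k}|I_k|\Big)^{1/2}\Big(J\Lambda^2+\sum_k4^{-k}s_{M_k}\Big)^{1/2}.
\end{align*}
Both $J$ and $\log(2D)$ are at most $C\log n$. By \eqref{eq:budget} and \eqref{eq:mass}, the right side is at most $C\|a(w)\|\sqrt{\Lambda^2\log n+t}$. This proves the first claim.

For the second, apply the first to each chart with $t+20\log n$ in place of $t$. Let $a\in T$. If $\|a\|\le\Lambda$, then $|\sum\eps_ia_i^2|\le\|a\|^2\le\Lambda\|a\|$. Otherwise choose $a'$ in one of the charts with $\|a-a'\|\le\Lambda$. Then $\|a'\|\le2\|a\|$ and $\sum|a_i^2-a_i'^2|\le3\Lambda\|a\|$, so the bound for $a'$ gives the bound for $a$.
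\end{proof}

The \emph{trace} of a class $\mathcal F$ on points $y_1,\dots,y_n$ is the set $\{(g(y_i))_{i\le n}:g\in\mathcal F\}$.

\begin{lemma}\label{lem:sym}
Let $\mathcal F$ be a class of measurable functions from $\HH$ to $[0,1]$ with a countable pointwise dense subclass, in the sense of Appendix~A. If its trace on any $n$ points is $\Lambda$-tame, then with probability at least $1-\delta$,
\[
\sup_{g\in\mathcal F}\Big|\sqrt{P_ng^2}-\sqrt{Pg^2}\Big|\le C\Lambda\sqrt{\ell/n}.
\]
\end{lemma}

\begin{proof}
By dominated convergence we may assume that $\mathcal F$ is countable. Let $P_n'$ be the empirical measure of an independent sample $X_1',\dots,X_n'$. Put $a=(g(X_i))_i$ and $a'=(g(X_i'))_i$. Exchanging $X_i$ and $X_i'$ whenever $\eps_i=-1$ preserves the joint law of the two samples. After the exchange,
\[
\Big|\sqrt{P_ng^2}-\sqrt{P_n'g^2}\Big|\le\frac{|P_ng^2-P_n'g^2|}{\sqrt{P_ng^2+P_n'g^2}}=\frac{|\sum_i\eps_i(a_i^2-a_i'^2)|}{\sqrt{n(\|a\|^2+\|a'\|^2)}},
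\]
with $0/0=0$. Apply tameness to the two traces. With probability at least $1-2e^{-t}$, the right side is at most $r:=\Lambda\sqrt{2(\log n+t)/n}$ for all $g$.

For a fixed $g$ with $Pg^2>0$,
\[
\E\Big(\sqrt{P_n'g^2}-\sqrt{Pg^2}\Big)^2\le\frac{\operatorname{Var}(P_n'g^2)}{Pg^2}\le\frac1n,
\]
and the left side is zero if $Pg^2=0$. So $|\sqrt{P_n'g^2}-\sqrt{Pg^2}|\le2/\sqrt n$ with probability at least $3/4$. On the event that the supremum in the lemma exceeds $r+2/\sqrt n$, apply this to the first $g$ that witnesses it, conditionally on the first sample. We find that this event has probability at most $\frac43\cdot2e^{-t}$. Take $t=\log(3/\delta)$.
\end{proof}

\section{Proof for Section~\ref{sec:kde}}

\subsection{Uniformity over all bandwidths}

Fix points $y_1,\dots,y_n\in\HH$. Given an index $o$, write
\begin{equation}\label{eq:polar}
y_i-y_o=\Delta_i\theta_i,\qquad\Delta_i=\|y_i-y_o\|,
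\end{equation}
with $\theta_i=0$ when $\Delta_i=0$. Let $T_\psi=\{(\psi(\|x-y_i\|/h))_{i\le n}:x\in\HH,\ h>0\}$.

\begin{lemma}\label{lem:smooth}
If $\psi$ satisfies Assumption~\ref{ass:K} and $u\mapsto\psi(e^u)$ is $\Lambda$-Lipschitz with $\Lambda\ge1$, then $T_\psi$ is $C\Lambda$-tame.
\end{lemma}

\begin{proof}
Given $x$, let $y_o$ be a nearest point among the $y_i$. Write $x-y_o=\rho w$ with $\rho=\|x-y_o\|$ and $\|w\|\le1$. For every $i$ we have $\|x-y_i\|\ge\rho$, and also $\Delta_i\le\|x-y_i\|+\rho\le2\|x-y_i\|$. Therefore $\|x-y_i\|^2=q_i(\ip w{\theta_i})$, where
\[
q_i(u)=\max\{\rho^2+\Delta_i^2-2\rho\Delta_iu,\ \rho^2,\ \Delta_i^2/4\},\qquad u\in\R.
\]
If $\rho\Delta_i=0$, then $q_i$ is constant. Otherwise $q_i\ge\rho\Delta_i/2$ and $|q_i'|\le2\rho\Delta_i$, so $\log\sqrt{q_i}$ is $2$-Lipschitz. In both cases
\[
\varphi_i^{\rho,h}(u)=\psi\big(\sqrt{q_i(u)}/h\big)
\]
is $2\Lambda$-Lipschitz. Thus each triple $(o,\rho,h)$ defines a $2\Lambda$-chart, and these charts cover $T_\psi$.

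It remains to reduce their number. Fix $o$. The function $\psi$ is continuous, so for $1\le j\le n$ the set $\{\psi\ge j/n\}$ is an interval $[0,r_j]$. For a given $u$, the integer $\lfloor n\varphi_i^{\rho,h}(u)\rfloor$ is the number of $j$ with $q_i(u)\le r_j^2h^2$. Each of these conditions is a conjunction of three affine inequalities in $(\rho^2,\rho,h^2)\in\R^3$.

Let $u$ range over the grid $\{-1,-1+1/n,\dots,1\}$, and let $i$ and $j$ vary. This produces at most $3n^2(2n+1)<8n^3$ inequalities, and by (F4) at most $(8n^3)^3\le n^{18}$ patterns. If $(\rho,h)$ and $(\rho',h')$ have the same pattern, then $|\varphi_i^{\rho,h}-\varphi_i^{\rho',h'}|\le1/n$ on the grid. By the Lipschitz property this difference is at most $3\Lambda/n$ on $[-1,1]$.

Keep one pair $(\rho,h)$ for each pattern and each $o$. Every point of $T_\psi$ is then within Euclidean distance $3\Lambda$ of one of at most $n^{19}$ charts. Apply Lemma~\ref{lem:chart} with $3\Lambda$.
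\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=d\wedge n$. By Lemma~\ref{lem:sym}, applied to the functions $y\mapsto\psi(\|x-y\|/h)$, it suffices to show that $T_\psi$ is $C\Lambda_m$-tame. Put $\tau=m^{-1/2}$ and
\[
\tilde\psi(r)=\frac1\tau\int_0^\tau\psi(re^u)\,du .
\]
This function satisfies Assumption~\ref{ass:K}, and $0\le\psi-\tilde\psi\le\omega(\tau)$. Its derivative with respect to $\log r$ is almost everywhere $(\psi(re^\tau)-\psi(r))/\tau$, so it is $\Lambda_m$-Lipschitz in $\log r$.

Let $a\in T_\psi$ and $\tilde a\in T_{\tilde\psi}$ correspond to the same $(x,h)$, so that $\|\tilde a\|\le\|a\|$. By Lemma~\ref{lem:smooth}, with probability at least $1-e^{-t}/2$ we have $|\sum\eps_i\tilde a_i^2|\le C\Lambda_m\|a\|\sqrt{\log n+t}$ for all $(x,h)$. The remainder $b_i=a_i^2-\tilde a_i^2$ satisfies $0\le b_i\le2\omega(\tau)a_i$, and hence
\[
\|b\|\le2\Lambda_m\|a\|/\sqrt m .
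\]
If $m=n$, then $|\sum\eps_ib_i|\le\sqrt n\|b\|\le2\Lambda_m\|a\|$, and we are done.

Suppose that $m=d<n$. The integers $\lfloor na_i\rfloor$ and $\lfloor n\tilde a_i\rfloor$ are determined by $2n^2$ comparisons of some $\|x-y_i\|^2$ with a fixed multiple of $h^2$. These are affine inequalities in $(x,\|x\|^2,h^2)\in\R^{d+2}$. By (F4) there is a set of at most $(2n^2+1)^{d+2}\le n^{12d}$ vectors $b'$ such that every $b$ has $\max_i|b_i-b_i'|\le4/n$ for one of them. By (F1), with probability at least $1-e^{-t}/2$, all of these satisfy $|\sum\eps_ib_i'|\le C\|b'\|\sqrt{d(\log n+t)}$. Then
\[
\Big|\sum_i\eps_ib_i\Big|\le4+C\Big(\|b\|+\frac4{\sqrt n}\Big)\sqrt{d(\log n+t)}\le C(1+\Lambda_m\|a\|)\sqrt{\log n+t}.
\]
This is the required bound when $\|a\|\ge1$. When $\|a\|<1$, use $|\sum\eps_ia_i^2|\le\|a\|$ directly.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:local} and~\ref{cor:vol}]
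For $\alpha,\beta\ge0$ we have $|\alpha^2-\beta^2|=|\alpha-\beta|\,(2(\alpha\wedge\beta)+|\alpha-\beta|)$. This gives \eqref{eq:local} and the relative bound, and \eqref{eq:level} is immediate. Let $\lambda$ be the probability measure on $(0,\infty)$ with $\lambda((r,\infty))=\psi(r)^2$. Then
\[
f_h(x)=\int P(\B(x,hr))\,\lambda(dr)\le Mh^\nu\int r^\nu\lambda(dr)=M\kappa_\nu h^\nu .
\]
Insert this in \eqref{eq:local} and divide by $h^d$.
\end{proof}

\subsection{Fixed bandwidth}

The next lemma bounds a supremum by an integral over complex space. The dimension cancels exactly when that integral is evaluated.

\begin{lemma}\label{lem:fock}
Let $y_1,\dots,y_n\in\HH$, and put
\[
G(x)=\sum_{i=1}^n\eps_ie^{-\|x-y_i\|^2/2},\qquad V(t)=\sup_x\frac1n\sum_{i=1}^ne^{-t\|x-y_i\|^2}.
\]
For every integer $q\ge1$,
\[
\E\sup_x|G(x)|^{2q}\le(2qn)^q\prod_{j=2}^qV\Big(\frac{j-1}j\Big).
\]
\end{lemma}

\begin{proof}
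A component of $x$ orthogonal to all the $y_i$ multiplies $G$ by a factor at most one. So we may assume that $\HH=\R^p$ with $p<\infty$. For $z\in\mathbb C^p$ let $F(z)=\sum_i\eps_ie^{z\cdot y_i-\|y_i\|^2/2}$, where the product $z\cdot y_i$ is bilinear.

Fix $x_0\in\R^p$ and put $F_0(\zeta)=F(x_0+\zeta)e^{-\zeta\cdot x_0-\|x_0\|^2/2}$. This function is entire, $F_0(0)=G(x_0)$, and
\[
|F_0(\zeta)|e^{-\|\zeta\|^2/2}=|F(x_0+\zeta)|e^{-\|x_0+\zeta\|^2/2}.
\]
By the mean value property, $F_0(0)^q$ is the average of $F_0^q$ under the probability density $(q/\pi)^pe^{-q\|\zeta\|^2}$ on $\mathbb C^p$. Jensen's inequality and a translation give
\begin{equation}\label{eq:fock}
\sup_{x_0}|G(x_0)|^{2q}\le\Big(\frac q\pi\Big)^p\int_{\mathbb C^p}|F(z)|^{2q}e^{-q\|z\|^2}dz .
\end{equation}
For $z=x+\mathrm iw$,
\[
|F(z)|e^{-\|z\|^2/2}=e^{-\|w\|^2/2}\Big|\sum_i\eps_ie^{\mathrm iw\cdot y_i}e^{-\|x-y_i\|^2/2}\Big|.
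\]
Take expectations in \eqref{eq:fock}, apply (F1), and integrate over $w$. Let $Y_1,\dots,Y_q$ be independent draws from the empirical measure of $y_1,\dots,y_n$, and let $\bar Y_j$ be the mean of the first $j$. We obtain
\[
\E\sup|G|^{2q}\le(2qn)^q\Big(\frac q\pi\Big)^{p/2}\int_{\R^p}\E\,e^{-\sum_j\|x-Y_j\|^2}dx=(2qn)^q\,\E\,e^{-\sum_j\|Y_j-\bar Y_q\|^2},
\]
because $\sum_j\|x-Y_j\|^2=q\|x-\bar Y_q\|^2+\sum_j\|Y_j-\bar Y_q\|^2$. Finally, the recursion for a sample variance reads
\[
\sum_{j=1}^q\|Y_j-\bar Y_q\|^2=\sum_{j=2}^q\frac{j-1}j\|Y_j-\bar Y_{j-1}\|^2 .
\]
Integrate out $Y_q,Y_{q-1},\dots,Y_2$ in that order. The variable $Y_j$ contributes a factor at most $V((j-1)/j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
By scaling take $h=1$. Put $Z=\|\hat f_1-f_1\|_\infty$, $\hat\mu=\|\hat f_1\|_\infty$ and $\hat\sigma^2=\|\hat f_{1/\sqrt2}\|_\infty$. Apply Lemma~\ref{lem:fock} conditionally on the sample. For $1/2\le t\le1$ we have $V(t)\le V(1/2)=\hat\mu$. By Jensen's inequality we also have $V(t)\le V(1)^t=\hat\sigma^{2t}$. Let $H_q=\sum_{j\le q}1/j$, so that $\sum_{j=2}^q(j-1)/j=q-H_q$. By (F3) and Jensen's inequality,
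\begin{equation}\label{eq:two}
\E Z\le2\sqrt{\frac{2q}n}\,\min\Big\{(\E\hat\mu)^{\frac12(1-1/q)},\ (\E\hat\sigma^2)^{\frac12(1-H_q/q)}\Big\}.
\end{equation}

Take $q=\lceil\log(e/\mu)\rceil$. Since $\E\hat\mu\le\mu+\E Z$ and $(\mu+\E Z)^{-1/q}\le\mu^{-1/q}\le e$, we get $\E Z\le C\sqrt{q(\mu+\E Z)/n}$. Solving this inequality gives \eqref{eq:mu}.

Now write $L=L(\sigma)$. Apply \eqref{eq:mu} at bandwidth $1/\sqrt2$ with $\mu=\sigma^2$. It gives $\E\hat\sigma^2\le\bar\sigma^2:=C(\sigma^2+L/n)$, where we may take $C\ge1$. Choose $q=\lceil L\rceil$. Then $H_q\le1+\log q\le C\log\log(e^e/\sigma)$, so $\bar\sigma^{-H_q/q}\le\sigma^{-H_q/q}\le C$. Hence \eqref{eq:two} yields $\E Z\le C\bar\sigma\sqrt{L/n}$, which is \eqref{eq:sigma}.

The kernels have second moment at most $\mu\wedge\sigma^2$, so the statements in probability follow from (F3).
\end{proof}

\section{Proof for Section~\ref{sec:lower}}

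\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The upper bound follows by integrating the tail in Theorem~\ref{thm:main}. For the lower bounds take $h=1$.

\emph{The dimension cost.} Let $m=d\wedge n$, let $e_1,\dots,e_m$ be orthonormal, and put $\gamma=\frac14\sqrt{m/n}$. For $R>0$ and $s\in\{\pm1\}^m$, let $P_s$ give mass $(1\pm\gamma s_j)/(2m)$ to $\pm Re_j$, and write $f^s$ for the corresponding function $f_1$. The point $x_s=Rm^{-1/2}\sum_js_je_j$ is at distance $r_-$ from each $Rs_je_j$ and at distance $r_+$ from each $-Rs_je_j$, where
\[
r_\pm^2=2R^2(1\pm m^{-1/2}).
\]
With $\alpha=\psi(r_-)$ and $\beta=\psi(r_+)$, direct computation gives
\[
f^s(x_s)-f^{s'}(x_s)=(\alpha^2-\beta^2)\,\gamma\,H(s,s')/m .
\]
Both values are at most $\alpha^2$. So their square roots differ by at least $(\alpha-\beta)\gamma H(s,s')/(2m)$.

Given an estimator $\tilde f$, let $\hat s$ minimize $\max_{s''}|\sqrt{\tilde f(x_{s''})}-\sqrt{f^{s'}(x_{s''})}|$ over $s'$. By the triangle inequality, the loss of $\tilde f$ under $P_s$ is at least $(\alpha-\beta)\gamma H(\hat s,s)/(4m)$. If $s$ and $s'$ differ in one coordinate, the Kullback--Leibler divergence between the laws of the sample is
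\[
\frac{n\gamma}m\log\frac{1+\gamma}{1-\gamma}\le\frac{3n\gamma^2}m=\frac3{16}.
\]
By Pinsker's inequality their total variation distance is below $1/2$. Thus (F5) gives $R_{n,d}(K)\ge(\alpha-\beta)\sqrt{m/n}/64$.

Since $(1-u)/(1+u)\le e^{-2u}$ for $u\in[0,1]$, we have $r_-\le r_+e^{-1/\sqrt m}$. As $R$ varies, $r_+$ takes every positive value. Taking the supremum over $R$ gives
\[
R_{n,d}(K)\ge\frac{\sqrt m\,\omega(1/\sqrt m)}{64\sqrt n}.
\]

\emph{The logarithm.} Let $N=\lceil4n/\log n\rceil$. Choose points $z_0,\dots,z_N$ on a line, so far apart that $K(z_i-z_j)\le1/(4N)$ for $i\ne j$. Let $P_j$ be uniform on the $N$ points other than $z_j$. Then $f^j(z_j)\le1/(4N)$, while $f^i(z_j)\ge1/N$ for $i\ne j$. So the functions $\sqrt{f^j}$ are $1/(2\sqrt N)$-separated.

Let $U$ be the number of support points missed by the sample. Its mean is
\[
\lambda=N(1-1/N)^n\ge Ne^{-2n/N}\ge Nn^{-1/2}\ge1 .
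\]
Since $1-2/N\le(1-1/N)^2$, we have $\E U^2\le\lambda+\lambda^2$. Hence $U\ge1$ with probability at least $\lambda^2/\E U^2\ge1/2$. Under a uniform prior on $j$, the posterior is uniform on the $U+1$ unobserved points, so every guess of $j$ is wrong with probability at least $1/4$. Guessing by minimum distance as above shows that
\[
R_{n,d}(K)\ge\frac1{16\sqrt N}\ge c\sqrt{\frac{\log n}n}.
\]
This bound also covers the case $\Lambda_m=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loglog}]
Write $K_x=K(x-\cdot)$ and
\[
\sigma_0^2=\frac{\pi^{d/2}}{\operatorname{vol}\B(0,3\sqrt d)}=\frac{\Gamma(d/2+1)}{(9d)^{d/2}}.
\]
Since $(u/e)^u\le\Gamma(u+1)\le u^u$ for $u\ge1$, we have $(18e)^{-d/2}\le\sigma_0^2\le18^{-d/2}$. Integrating over all of $\R^d$ instead of the ball gives, for all $x$ and $x'$,
\[
P(K_xK_{x'})\le\sigma_0^2e^{-\|x-x'\|^2/4},\qquad(PK_x)^2\le2^d\sigma_0^4\le2^{-d}\sigma_0^2 .
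\]
Let $\xi\sim N(0,I_d/2)$. For $\|x\|\le\sqrt d$, Markov's inequality gives
\[
PK_x^2\ge\sigma_0^2\Pr(\|\xi\|<2\sqrt d)\ge\tfrac78\sigma_0^2 .
\]
Thus $\frac78\sigma_0^2\le\sigma^2\le\sigma_0^2$. It follows that $\log(1/\sigma)$ is of order $d$ and that $L(\sigma)\le Cd\log d$.

Let $S$ be a maximal subset of $\B(0,\sqrt d)$ with pairwise distances at least $2$. Comparing volumes, $|S|\ge(\sqrt d/2)^d\ge d^{d/4}$. For distinct $x,x'\in S$,
\[
\operatorname{Var}_P(K_x-K_{x'})\ge\sigma_0^2\Big(\frac74-\frac2e-2^{-d}\Big)\ge\frac{\sigma_0^2}2 .
\]
By the central limit theorem, $(\sqrt n(P_n-P)K_x)_{x\in S}$ converges in law to a centered Gaussian vector with these increment variances. Fatou's lemma and (F2) give
\[
\liminf_n\sqrt n\,\E\|\hat f_1-f_1\|_\infty\ge c\,\sigma_0\sqrt{d\log d}\ge c\,\sigma\sqrt{L(\sigma)}.\qedhere
\]
\end{proof}

\section{Proof for Section~\ref{sec:deriv}}

We first treat the biweight kernel multiplied by a power of a linear functional. Every derivative of a smooth radial kernel is a mixture of such functions over bandwidths. For a unit vector $v$ and an integer $m\ge0$, let
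\[
B_{m,v}(z)=(1-\|z\|^2)_+^2\ip vz^m .
\]

\begin{lemma}\label{lem:biweight}
With probability at least $1-\delta$, for all $0\le m\le s$, all unit vectors $v$, all $x\in\HH$ and all $h>0$,
\[
\Big|(P_n-P)B_{m,v}\Big(\frac{x-\cdot}h\Big)\Big|\le C_s\left(\sqrt{\frac{P(\B(x,h))\,\ell}n}+\frac\ell n\right).
\]
\end{lemma}

\begin{proof}
Let $\chi_m(u)=\sqrt{(2+u^m)/3}$ on $[-1,1]$, extended by constants to $\R$. It takes values in $[0,1]$ and is $s$-Lipschitz, and $\chi_0\equiv1$. Put
\[
g_{m,v}(z)=(1-\|z\|^2)_+\,\chi_m(\ip vz).
\]
This function is $(s+2)$-Lipschitz and vanishes for $\|z\|\ge1$. Moreover $B_{m,v}=3g_{m,v}^2-2g_{0,v}^2$, and $Pg_{m,v}((x-\cdot)/h)^2\le P(\B(x,h))$. By Lemma~\ref{lem:sym}, the identity used for \eqref{eq:local}, and a union bound over $m$, it suffices to show the following. For each $m\le s$, the class $\{g_{m,v}((x-\cdot)/h)\}_{x,h,v}$ has a $C_s$-tame trace on any points $y_1,\dots,y_n$.

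If no $y_i$ lies in $\B(x,h)$, the vector of values is zero, and $\{0\}$ is a chart. Otherwise choose $y_o\in\B(x,h)$, put $w=(x-y_o)/h$, and use the notation \eqref{eq:polar}. With $c_i=(\Delta_i/h)\wedge2$, the $i$th value is $g_{m,v}(w-c_i\theta_i)$. Indeed, when $\Delta_i/h>2$ both this expression and the true value vanish.

In the Hilbert space $\HH\oplus\HH\oplus\R^2$ consider the vectors
\[
\bar w=\tfrac12\big(w,\,v,\,\|w\|^2,\,\ip vw\big),\qquad
\theta_{i1}=\tfrac29(-2c_i\theta_i,\,0,\,1,\,0),\qquad
\theta_{i2}=\tfrac29(0,\,-c_i\theta_i,\,0,\,1).
\]
All have norm at most one, and
\[
\|w-c_i\theta_i\|^2=c_i^2+9\ip{\bar w}{\theta_{i1}},\qquad\ip v{w-c_i\theta_i}=9\ip{\bar w}{\theta_{i2}}.
\]
So for fixed $(o,h)$, the vectors $(g_{m,v}(w-c_i\theta_i))_i$ with $\|w\|\le1$ and $\|v\|=1$ lie in the $9(s+1)$-chart given by
\[
\varphi_i(u_1,u_2)=\big((1-c_i^2-9u_1)_+\wedge1\big)\,\chi_m(9u_2).
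\]
For fixed $o$, each $\lfloor nc_i\rfloor\in\{0,\dots,2n\}$ is monotone in $h$. Hence the vector $(\lfloor nc_i\rfloor)_i$ takes at most $2n^2+1$ values. Keep one bandwidth for each value. Replacing the $c_i$ by those of the retained bandwidth, with $w$ and $v$ unchanged, moves each coordinate by at most $(s+2)/n$. The trace is therefore within Euclidean distance $s+2$ of at most $n(2n^2+1)+1\le n^{20}$ charts, and Lemma~\ref{lem:chart} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deriv}]
For a unit vector $v$, differentiating $t\mapsto\phi(\|z\|^2+2t\ip vz+t^2)$ at zero gives
\[
\partial_v^sK(z)=\sum_{s/2\le j\le s}\frac{2^{2j-s}s!}{(2j-s)!\,(s-j)!}\,\phi^{(j)}(\|z\|^2)\,\ip vz^{2j-s}.
\]
By Assumption~\ref{ass:D}, the derivatives of $K$ up to order $s$ are bounded and continuous. So we may differentiate under the expectation:
\[
h^s\partial_v^s(\hat f_h-f_h)(x)=(P_n-P)(\partial_v^sK)\Big(\frac{x-\cdot}h\Big).
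\]
Three integrations by parts give $\phi^{(j)}(t)=-\frac12\int_0^\infty\phi^{(j+3)}(u)(u-t)_+^2\,du$. Therefore
\[
\phi^{(j)}(\|z\|^2)\ip vz^{2j-s}=-\frac12\int_0^\infty\phi^{(j+3)}(u)\,u^{2+j-s/2}\,B_{2j-s,v}(z/\sqrt u)\,du .
\]
Since $|B_{m,v}|\le1$ and $W_s$ is integrable, Fubini's theorem lets us apply $P_n-P$ under the integral. Now use Lemma~\ref{lem:biweight} at bandwidth $h\sqrt u$ and take the supremum over $v$. The event of that lemma does not depend on $\phi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:score}]
For $\phi(u)=e^{-u/2}$ we have $P(\B(x,h\sqrt u))\le e^{u/2}f_h(x)$ and $\int_0^\infty W_s(u)e^{u/4}du\le C_s$. This gives the first claim.

For the second, use the first with $s=0$ and $s=1$, each at level $\delta/2$, and write $f=f_h(x)$ and $\hat f=\hat f_h(x)$. If $f\ge C\ell/n$ with $C$ large enough, then $\hat f\ge f/2$, and both $|\hat f-f|$ and $h\|\nabla\hat f-\nabla f\|$ are at most a universal constant times $\sqrt{f\ell/n}$.

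Let $\xi=(X-x)/h$, and let $\E_x$ denote expectation under the tilted law $K(\xi)\,dP/f$. Then $h\nabla f/f=\E_x\xi$ and $\E_xe^{\|\xi\|^2/2}=1/f$. By Jensen's inequality, $h\|\nabla f\|/f\le\sqrt{2\log(1/f)}$. The claim follows from
\[
\frac{\nabla\hat f}{\hat f}-\frac{\nabla f}f=\frac{\nabla\hat f-\nabla f}{\hat f}+\frac{\nabla f}f\cdot\frac{f-\hat f}{\hat f}.\qedhere
\]
\end{proof}

\end{document}
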